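# All Primary Branches on a Hexagonal Superlattice, and the Global Selection of Super Triangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Silber and Proctor explained an observed transition from hexagons to a triangular superlattice pattern by finding a new branch in a twelve-dimensional bifurcation problem. We determine all the primary branches of this problem, for every hexagonal superlattice. Generically there are exactly eight or ten, and every solution that remains small tends to one of them or to the flat state. One branch, with rectangular symmetry, appears to be new. Two others are hexa-rolls, whose relative translation, previously reported to be free, is locked. Under the Silber–Proctor inequalities we prove that almost every small solution tends to the flat state, to hexagons, or to a single superlattice pattern. For a class of Swift–Hohenberg equations the parity of one integer decides which superlattice pattern this is.

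---

Hexagons are the most familiar product of a pattern-forming instability in a planar system without up–down symmetry [1], but the same instability can produce much more elaborate states. In two-frequency Faraday experiments, Kudrolli, Pier and Gollub [2] saw hexagons give way to a pattern with triangular symmetry and $\sqrt7$ times the period. Silber and Proctor [3] placed this observation within the twelve-dimensional bifurcation problem of [4,5]. They added a branch of "super triangles" to the known rolls, rhombs, hexagons and super hexagons, and gave conditions for its linear stability. The stability of these patterns has since been examined in several models [6–8]. Iooss and Rucklidge [9] constructed super triangles on general superlattices for the Swift–Hohenberg equation. They also discovered hexa-rolls, which superpose rolls and weak hexagons, and reported that periodic hexa-rolls exist for every relative translation of the two parts.

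These works construct particular branches and, in some cases, linearize about them. They do not decide whether the list is complete, or whether a solution leaving the hexagons must reach the superlattice pattern. In this letter we settle both questions, without assuming a variational structure. We also show that periodic hexa-rolls generically admit only two relative translations, and that this happens in the Swift–Hohenberg equation itself.

We identify the wave vector lattice with $\mathbb Z[\omega]$, $\omega=e^{2\pi i/3}$. Let $\alpha>\beta>\alpha/2$ be coprime integers with $3\nmid\alpha+\beta$, so that $\alpha\ge3$. Put $\gamma=\alpha-\beta$ and $N=\alpha^2-\alpha\beta+\beta^2$. The critical wave vectors are $\pm K_1,\dots,\pm K_6$, where
$$(K_1,K_2,K_3)=(\alpha+\beta\omega)(1,\bar\omega,\omega),\qquad (K_4,K_5,K_6)=(\alpha+\gamma\omega)(1,\bar\omega,\omega).$$
Here $K_4$ is a unit times $\bar K_1$ and is coprime to $K_1$. The experiment has $(\alpha,\beta)=(3,2)$.

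The amplitudes form two triads $x=(z_1,z_2,z_3)$ and $y=(z_4,z_5,z_6)$, with products $q_1=z_1z_2z_3$ and $q_2=z_4z_5z_6$. Translations shift their phases. Rotations act by complex conjugation and by the permutation $(123)(456)$, and a reflection acts by $(14)(26)(35)$. A smooth equivariant system $\dot z=g(z,\lambda)$ has the form [5]
$$g_1=\lambda_1z_1+\epsilon\bar z_2\bar z_3+O(|z|^4),\qquad \lambda_j=\lambda+\sum_ka_{jk}|z_k|^2 .\tag{1}$$
The real symmetric matrix $a$ has first row $(a_1,a_2,a_2,a_4,a_5,a_6)$ and is invariant under both permutations. The subspaces spanned by one triad, or by one mode from each triad, are fixed-point subspaces of finite groups of translations, and so are invariant. In particular the remainder in the $x$-equations is $O(|z|^3|x|)$. For a stroboscopic map $f$, taking $g=f-\mathrm{id}$ turns our statements about steady states into statements about period-one waves.

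Let $T^4$ be the group of phase shifts preserving $q_1$ and $q_2$. Write $g=g^0+g^1$, where $g^0$ is the average over $T^4$ and $g^1$ is the *resonant* part. In a translation-invariant monomial, the $x$-factors and the $y$-factors have total wave vectors $mK_1K_4$ and $-mK_1K_4$ for some $m\in\mathbb Z[\omega]$. The monomial is resonant when $m\neq0$.

Let $\|k\|\ge|k|$ be the least number of units with sum $k$. The monomial has at least $\|mK_4\|$ factors from $x$ and $\|mK_1\|$ from $y$. These numbers equal $\alpha$ when $m$ is a unit, and are at least $\sqrt{3N}\ge3\alpha/2$ for other $m\ne0$. Hence *every resonant invariant has at least $\alpha$ factors from each triad*. Those of least degree are
$$M_1=\bar z_1^{\gamma}z_3^{\beta}z_4^{\beta}\bar z_6^{\gamma},\qquad M_2=\bar z_2^{\gamma}z_1^{\beta}z_5^{\beta}\bar z_4^{\gamma},\qquad M_3=\bar z_3^{\gamma}z_2^{\beta}z_6^{\beta}\bar z_5^{\gamma}$$
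and their conjugates. As in [5],
$$\bar z_1g^1_1=c_1M_1+c_2\bar M_2+O(|z|^{2\alpha+1}).\tag{2}$$
We set $\theta_k=\arg M_k$ and
$$\Gamma=(2\alpha-\beta)c_1+(\alpha+\beta)c_2,\qquad (b_1,b_2,b_3)=(a_4-a_1,\ a_6-a_1,\ a_5-a_1).$$
For $(3,2)$, $\Gamma$ is the combination $4c_1+5c_2$ of [3]. In counting branches we identify those related by symmetry and count a transcritical branch once.

**Theorem 1.** *Suppose that at $\lambda=0$ we have $\epsilon a_1\Gamma\ne0$ and $a_1\neq\pm a_4,\pm a_5,\pm a_6$. If the $b_j$ have a common sign, suppose also that the number $d$ defined after (7) is nonzero. These conditions are generic. Then there is $\delta>0$ such that, for $|\lambda|<\delta$, every solution remaining in $|z|<\delta$ for $t\ge0$ tends, modulo translations, to $0$ or to a steady state on one of the following branches, all of which exist:*

1. *rolls, three kinds of rhombs, and simple hexagons;*
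2. *super hexagons, super triangles and super rectangles, for which all $|z_j|\approx|\lambda/\epsilon|$ and $\theta\approx(0,0,0)$, $\frac{2\pi}3(1,1,1)$ and $(\pi,\pi,0)$ respectively;*
3. *if the $b_j$ have a common sign, two branches of hexa-rolls, with $|z_4|^2\approx-\lambda/a_1$, $x=O(\lambda)$ and $z_5,z_6=o(\lambda)$.*

In particular there are no small drifting patterns, oscillations or chaotic states. We have not found the super rectangles in earlier work.

To describe the observed transition we follow [3] and let $\epsilon$ be a second small parameter. The inequalities imposed in [3] say exactly that $a$ is negative definite. Indeed, its eigenvalues are $-A\pm B$ and $a_1-a_2\pm|a_4+\omega a_5+\bar\omega a_6|$, where
$$A=-(a_1+2a_2),\qquad B=-(a_4+a_5+a_6).$$
Define
$$\Lambda_1=-\frac1{4A},\qquad \Lambda_2=\frac B{(A-B)^2},\qquad \Lambda_3=\begin{cases}\dfrac{3B-A}{4(A-B)^2},&B\ge0,\\[2mm] -\dfrac1{4(A+B)},&B\le0.\end{cases}$$

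**Theorem 2.** *Suppose that at $\lambda=\epsilon=0$ the matrix $a$ is negative definite and $\Gamma\ne0$. There is $\delta>0$ with the following property. Fix $\Lambda\notin\{0,\Lambda_1,\Lambda_2,\Lambda_3\}$, let $\lambda=\Lambda\epsilon^2$, and let $\epsilon\neq0$ be small enough. Then almost every solution starting in $|z|<\delta$ tends, modulo translations, to one of these stable states:*

1. *the flat state, if $\Lambda<0$;*
2. *simple hexagons, if $\Lambda_1<\Lambda<\Lambda_2$;*
3. *if $\Lambda>\Lambda_3$, super triangles when $\Gamma<0$ and super hexagons when $\Gamma>0$.*

The local stability of these states is essentially known [3,5–7]. The new assertion is that nothing else attracts a set of positive measure. For $\Lambda>\max(0,\Lambda_2)$, almost every small solution therefore reaches the selected superlattice pattern.

The proofs use two standard tools.

**(F)** A compact normally hyperbolic manifold of equilibria persists under small smooth perturbations. The perturbed manifold depends smoothly on parameters, inherits the symmetries, and contains every complete orbit that stays near it. The corresponding statement holds for slow manifolds of singularly perturbed systems [10].

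**(L)** Let $\Omega_n$ be $\omega$-limit sets, viewed in scaled variables (possibly only some of the variables) in which they are uniformly bounded. Suppose that, in a scaled time, every sequence of orbits in the $\Omega_n$ has a subsequence converging locally uniformly to a solution of a limit system. Suppose that this system has a strict Lyapunov function, constant on each of finitely many connected sets of equilibria. Then a subsequence of the $\Omega_n$ converges to a subset of one of these sets. This holds because $\omega$-limit sets are internally chain transitive, that property passes to Hausdorff limits, and in such a limit system it forces a set to be connected and to consist of equilibria [11].

We first analyze the relative translation of two equal hexagons. In both theorems we shall meet a scaled system $Z'=G^0+\sigma G^1$, where $G^0,G^1$ come from $g^0,g^1$ and $\sigma$ is a positive power of the small parameter. Its limit will have a normally hyperbolic $T^4$-orbit of equilibria through a real point with six equal components.

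Treat $\sigma$ as independent. For $\sigma=0$, the implicit function theorem on the real diagonal continues this orbit to an exact torus of equilibria, on which $|z_j|=\rho$. By (F) the torus persists, displaced by $O(\sigma)$. Its tangent space at the real point consists of the imaginary perturbations that sum to zero on each triad. This is an isotypic component for the rotations, so its orthogonal complement is invariant under the linearization. The phases $\phi_j$ therefore move according to the orthogonal projection of $\sigma G^1$, with an error $O(\sigma^2)$ in $C^1$.

Put $S_k=\sin\theta_k-\frac13\sum_l\sin\theta_l$. To leading order, (2) and its images give
$$\dot\phi_1=\rho^{2\alpha-2}(c_1S_1-c_2S_2),\qquad \dot\phi_4=\rho^{2\alpha-2}(c_1S_2-c_2S_1),$$
and cyclically. The $\theta_k$, subject to $\theta_1+\theta_2+\theta_3=0$, are coordinates on the torus modulo translations. Using $\dot\theta_1=-\gamma\dot\phi_1+\beta\dot\phi_3+\beta\dot\phi_4-\gamma\dot\phi_6$ and $\sum S_k=0$, we obtain
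$$\dot\theta_k=-\Gamma\rho^{2\alpha-2}\,\bigl(S_k+o(1)\bigr),\tag{3}$$
with the error small in $C^1$.

The leading part of (3) is the gradient flow of $\Gamma\sum\cos\theta_k$. The function $\sum\cos\theta_k$ has six critical points, all nondegenerate: a maximum at $0$, two minima at $\pm\frac{2\pi}3(1,1,1)$, and three saddles at the permutations of $(\pi,\pi,0)$. So (3) has exactly six rest points, all hyperbolic. By (L), every limit set on the torus reduces to one of them modulo translations.

Each rest point is fixed by a nontrivial rotation, acting as $\theta\mapsto-\theta$ or as a cyclic permutation. Its drift velocity is fixed by the same rotation and hence vanishes. The six points are therefore steady states, and they make up the three superlattice patterns. Within the torus the super triangles attract if $\Gamma<0$ and the super hexagons attract if $\Gamma>0$. The super rectangles are always saddles.

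We now prove Theorem 1. Changing the sign of $z$, we may take $\epsilon>0$. Consider a sequence of parameters $\lambda\to0$ and of limit sets $\Omega\ne\{0\}$ with $r=\max_\Omega|z|\to0$. It is enough to show that, along a subsequence, each $\Omega$ lies in the translation orbit of a listed state. We pass to subsequences freely and distinguish three regimes.

*If $r/|\lambda|\to0$*, the variables $Z=z/r$ obey $Z'=\pm Z$ in the limit. By (L), this contradicts $\max|Z|=1$.

*If $r/|\lambda|$ has a finite positive limit*, we use $Z=z/\lambda$. The limit system is the quadratic truncation of (1), which is a gradient flow. At an equilibrium each triad either vanishes or has $|z_j|=|\lambda|/\epsilon$ and product $-(\lambda/\epsilon)^3$. A nonzero triad contributes the eigenvalues $-\lambda,2\lambda,2\lambda,3\lambda,0,0$, and a zero triad contributes $\lambda$. These tori are thus normally hyperbolic, and by (L) and (F) $\Omega$ lies on one of their continuations. With one nonzero triad, the continuation is the translation orbit of the simple hexagons. With two, (3) applies, with $\sigma=|\lambda|^{2\alpha-3}$.

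*If $r/|\lambda|\to\infty$*, we first use $Z=z/r$ and the time $rt$. The limit is the gradient flow of $\epsilon\,\mathrm{Re}(q_1+q_2)$. By (L), $\Omega/r$ approaches its set of equilibria, the cone $\mathcal C$ on which each triad has at most one nonzero mode.

Next put $\nu=|\lambda|+r^2$ and $I_j=|z_j|^2/r^2$, and use the slower time $\nu t$. For $j\neq k$ in the same triad the quadratic terms cancel in
$$(I_j-I_k)'=2(\lambda_jI_j-\lambda_kI_k)/\nu+O(r).$$
On $\mathcal C$ we have $I_j=\max(0,I_j-I_k)$. Hence the $I_j$ converge along subsequences to Lipschitz functions, and these satisfy
$$I_j'=2I_j\Bigl(\ell_0+\ell_1\sum_ka_{jk}I_k\Bigr),\qquad(\ell_0,\ell_1)=\lim(\lambda,r^2)/\nu .\tag{4}$$
This system has the strict Lyapunov function $\ell_0\sum I_j+\frac12\ell_1I\cdot aI$. By our hypotheses on $a$, its nonzero equilibria on $\mathcal C$ are isolated rolls and rhombs, and they require $\ell_0\ell_1\ne0$. So $\lambda$ is of order $r^2$, and $\Omega$ is close to one roll or one rhomb.

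Suppose it is close to a rhomb, say in $z_1,z_4$, and let $\eta=(z_2,z_3,z_5,z_6)$. Since $\eta=0$ is invariant, on $\Omega$
$$\frac d{dt}\mathrm{Re}(q_1+q_2)=\bigl(\tfrac12\epsilon+o(1)\bigr)r^2|\eta|^2 .$$
At its maximum and its minimum over $\Omega$, $\mathrm{Re}(q_1+q_2)$ has zero derivative, so there $\eta=0$ and the function vanishes. It thus vanishes throughout $\Omega$, and so does $\eta$. On $\eta=0$ the phases are constant, and the two amplitudes obey a planar system in which the rhomb is a hyperbolic equilibrium. Hence $\Omega$ is a rhomb. The same argument shows that $\Omega$ is a roll if it is close to a roll in $z_4$ and $x\equiv0$ on it. Rolls and rhombs exist by the implicit function theorem in these subspaces.

In the remaining case $\Omega$ is close to a roll in $z_4$ and $s=\max_\Omega|x|$ is positive and $o(r)$. For $\{j,k,l\}=\{1,2,3\}$,
$$\dot z_j=b_jr^2z_j+\epsilon\bar z_k\bar z_l+o(r^2)|x|,\qquad b_j\neq0 .$$
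We repeat the three regimes for $x$ alone, comparing $s$ with $r^2$. If $s/r^2\to0$, the limit is $Z_j'=b_jZ_j$. If $s/r^2\to\infty$, the argument leading to (4) gives $I_j'=2b_jI_j$. Both contradict (L). So $s$ is of order $r^2$, and $W=x/r^2$ approaches a nonzero equilibrium of the gradient flow $W_j'=b_jW_j+\epsilon\bar W_k\bar W_l$. At such a point the three numbers $b_j|W_j|^2$ coincide. The $b_j$ must therefore share a sign, and
$$|W_j|^2=b_kb_l/\epsilon^2,\qquad W_1W_2W_3=-b_1b_2b_3/\epsilon^3 .\tag{5}$$
This torus is normally hyperbolic. In relative amplitude perturbations, the linearization has rows proportional to $(-1,1,1)$, $(1,-1,1)$ and $(1,1,-1)$, which are independent. The total phase has eigenvalue $b_1+b_2+b_3\neq0$.

Now write $z_4=r\zeta$, $(z_5,z_6)=rv$ and $\lambda=r^2L$. In the time $rt$, the set $v=0$ is a manifold of equilibria of the limit system, with normal eigenvalues $\pm\epsilon|\zeta|$. By (F), $\Omega$ lies on a slow manifold $v=O(r)$. There, in the time $r^2t$,
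$$\zeta'=(L+a_1|\zeta|^2)\zeta+O(r),\qquad W_j'=(L+a_{j4}|\zeta|^2)W_j+\epsilon\bar W_k\bar W_l+O(r).$$
Applying (F) again, we find that $\Omega$ lies on an invariant three-torus. Modulo translations this is a circle, on which rotation by $\pi$ acts as a reflection. We show next that the two fixed points of the reflection are the only rest points on the circle. The flow then runs from one to the other along both arcs, so $\Omega$ reduces to one of them. They do not drift, because they have rotational symmetry.

A rest point solves $g_j=i(K_j\cdot c)z_j$ for some velocity $c=o(r^2)$. We solve the equations for $j=5,6$ first, in the variables
$$z_4=\tau^2e^{i\varphi},\quad x=\tau w,\quad (z_5,z_6)=\tau^2v,\quad \lambda=\tau^2\ell,\quad c=\tau^2c_* .$$
After division by $\tau^4$ these equations are smooth. At $\tau=w=\ell=c_*=0$ they reduce to $\epsilon e^{-i\varphi}\bar v=0$, so they determine $v$ smoothly and equivariantly. Their nonresonant parts vanish at $v=0$, and their resonant parts are $O(\tau^{3\alpha-2})$ before the division. Hence $z_5,z_6=O(\tau^{3\alpha-4})$.

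For $j\le4$, the function $\bar z_jg_j^0$ is even in $(z_5,z_6)$, and $\bar z_jg_j^1=O(\tau^{3\alpha})$. Since $2(3\alpha-4)\ge3\alpha$,
$$\bar z_jg_j=\bar z_jg^0_j\big|_{z_5=z_6=0}+\tau^{3\alpha}p_j(\tau,w,\ell,c_*,\varphi).\tag{6}$$
The first term is independent of $\varphi$, and $p_j$ is smooth and translation invariant. Expand $p_j$ in powers of $w$ and $\bar w$. Invariance allows only the harmonics $e^{inN\varphi}$, and the $n$th requires degree at least $|n|D$, where
$$D=\|\bar K_1K_4\|=\beta(2\alpha-\beta)\ge N .$$

Now translate so that $z_1,z_2>0$, and put $w=\tau^3W$, $\lambda=\tau^4L$, $c=\tau^4\hat c$. We divide the equations $\bar z_jg_j=i(K_j\cdot c)|z_j|^2$ by $\tau^{12}$ for $j\le3$, and the real part of the fourth by $\tau^8$. This gives seven real equations for seven real unknowns $X=(W,L,\hat c)$. At $\tau=0$ they are
$$(L+a_{j4}-iK_j\cdot\hat c)W_j+\epsilon\bar W_k\bar W_l=0,\qquad L+a_1=0 .$$
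Their solution (5), with $\hat c=0$, is nondegenerate. The real parts were checked above. The linearized imaginary parts read $K_j\cdot\hat c=b_j\Phi$, with $\Phi$ the perturbation of the total phase, and summing over $j$ gives $\Phi=0$ and then $\hat c=0$.

By (6) and $\alpha\ge3$, these equations depend on $\varphi$ only through a first harmonic of size $O(\tau^{3D-3})$ and a remainder $O(\tau^{6D-3})$. Their solution $X$ is therefore the sum of a function of $\tau$, a first harmonic, and a term $O(\tau^{6D-6})$. One equation is left:
$$\Psi(\tau,\varphi):=\tau^{-8}\,\mathrm{Im}(\bar z_4g_4)-K_4\cdot\hat c=0.$$
The function $\Psi$ is smooth, odd in $\varphi$ and $2\pi/N$-periodic, and it has the same structure as $X$. Thus
$$\Psi=\sin N\varphi\,\bigl[\psi(\tau)+O(\tau^{6D-6})\bigr].\tag{7}$$
Let $d$ be the Taylor coefficient of $\tau^{2N+4D-8}$ in $\psi$. Since $2N+4D-8<6D-6$, the condition $d\ne0$ forces $\sin N\varphi=0$ for small $\tau$. This gives exactly two solutions modulo translations, $\varphi=0$ and $\varphi=\pi/N$. They are inequivalent, since the only elements of the point group preserving $\pm K_4$ are the identity and the half-turn.

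It remains to see that $d\neq0$ is generic. For fixed $\epsilon$ and $a$, $d$ is a polynomial in the other Taylor coefficients of $g$. Let $P(x)$ be the monomial of degree $D$ with wave vector $NK_4$. It involves two different modes, with exponents $\alpha^2-\beta^2$ and $\alpha(2\beta-\alpha)$. Let $g^1$ consist of the term $e\bar z_4^{N-1}P(x)$ in $g_4$ and its images under the symmetries. The images in the other five components vanish when $z_5=z_6=0$. The construction then gives $z_5=z_6=0$, $\hat c=0$ and $d=-eP(W)\ne0$. So the polynomial is not identically zero, and Theorem 1 is proved.

We turn to Theorem 2. Since $a$ is negative definite, $|z|$ decreases in a shell $C_0|\epsilon|\le|z|\le\delta$, where $C_0$ depends on $\Lambda$ and $\delta$ does not. Inside the shell put $z=\epsilon Z$ and use the time $\epsilon^2t$. Then $Z'=\nabla U+O(\epsilon)$, where, with $I_j=|Z_j|^2$ and with $q_1,q_2,\lambda_j$ now formed from $Z$ and $\Lambda$,
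$$U=\tfrac12\Lambda\sum I_j+\mathrm{Re}(q_1+q_2)+\tfrac14I\cdot aI .$$

*The critical points of $U$ form finitely many $T^4$-orbits.* At a critical point, each triad either has at most one nonzero mode or has real product, so every critical orbit contains a real point. The real critical points solve six cubic equations with leading terms $Z_j\sum_ka_{jk}Z_k^2$. These terms have no common nonzero complex root, because every principal minor of $a$ is nonzero. The complex solution set has no points at infinity and is therefore finite.

*A critical point with no positive Hessian eigenvalue has equal amplitudes within each triad.* Let $\bar I$ be obtained by averaging $I$ over each triad, and let $J=I-\bar I$. Since $a\bar I$ is constant on each triad,
$$J\cdot aJ=\sum_j\lambda_jJ_j .$$
We show that each triad contributes a nonnegative amount.

- A zero triad contributes nothing.
- If a triad has one nonzero mode, that mode has $\lambda_j=0$. The other two have $J_j<0$, and $\lambda_j\le0$ because $\lambda_j$ is a diagonal entry of the Hessian.
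- If all three modes are nonzero, the second variation in the total phase forces their product $q$ to be positive. Then $\lambda_j=-q/I_j$, and the contribution is $q\sum(\bar I_j/I_j-1)$. This is nonnegative by the inequality of arithmetic and harmonic means.

Hence $J\cdot aJ\ge0$, and so $J=0$.

Let $R,S\ge0$ be the amplitudes of the two triads at such a point. They satisfy
$$R(\Lambda+R-AR^2-BS^2)=0,\qquad S(\Lambda+S-AS^2-BR^2)=0 .\tag{8}$$
On the nonzero triads, the total phases have eigenvalues $-3R$ and $-3S$. The Hessian is also negative on real perturbations summing to zero on each such triad, since both its quadratic and its cubic contributions are negative there. The remaining directions normal to the orbit behave as follows.

- If $R,S>0$ are unequal, then $R+S=1/(A-B)$. The Jacobian of (8) has determinant $-(A^2-B^2)RS(R-S)^2<0$, so there is a positive eigenvalue.
- If $S=0<R$, the eigenvalues are $R(1-2AR)$ and $R((A-B)R-1)$. Both are negative exactly when $1/(2A)<R<1/(A-B)$. Since $\Lambda=AR^2-R$, this is the range $\Lambda_1<\Lambda<\Lambda_2$.
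- If $R=S>0$, the eigenvalues are $R(1-2(A\pm B)R)$. Both are negative exactly when $2R>1/(A-|B|)$. Since $\Lambda=(A+B)R^2-R$, this is the range $\Lambda>\Lambda_3$.
- At the origin every eigenvalue equals $\Lambda$.

Away from the four excluded values of $\Lambda$, each critical orbit is thus one of three normally attracting sets or has a positive eigenvalue. By (L), for small $\epsilon$ every solution eventually stays within a prescribed distance $h$ of one critical orbit.

*The solutions that stay near an orbit $\mathcal O$ with a positive eigenvalue form a null set.* The Hessian has the same spectrum all along $\mathcal O$. Let $\mu>0$ be its largest eigenvalue, and let $\Pi$ project orthogonally onto the $\mu$-eigenspace at the point of $\mathcal O$ nearest to one such solution. Choose a small $h_0$, and then $h\ll h_0$.

The difference $\xi$ between this solution and a second one obeys the Hessian equation up to an error $O(h_0)|\xi|$, as long as $|\xi|\le h_0$. Meanwhile $\Pi'=O(h+|\epsilon|)$. Because of the spectral gap below $\mu$, the cone $|\Pi\xi|\ge|\xi-\Pi\xi|$ is forward invariant, and a nonzero $\xi$ in it grows exponentially until $|\xi|=h_0$. This is impossible. The range of $\Pi$ is normal to $\mathcal O$, whereas a chord of length $h_0$ between points within $h$ of $\mathcal O$ has normal component $O(h+h_0^2)$.

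So nearby trapped points never differ by a vector in the cone. They lie locally in a Lipschitz graph of positive codimension, which is null, as are its preimages at integer times.

By (F), almost every solution therefore tends to the origin, to the simple hexagons, or to the perturbed four-torus. On the last, (3) holds with $\sigma=\epsilon^{2\alpha-4}$. Its unstable rest points are hyperbolic modulo translations, so their stable sets are null. This proves Theorem 2. The proof carries over to the stroboscopic map, which in the scaled variables is an Euler step of length $\epsilon^2$ for the same vector field. The Lyapunov and cone estimates hold step by step, and (F) applies to the $\lceil\epsilon^{-2}\rceil$th iterate.

Theorem 2 also delimits a prediction of [3], that hexagons coexist with the superlattice pattern over a wider range than with the flat state. For $B>0$ the ratio of the two ranges is $A(A+B)/(A-B)^2>1$, as predicted. For $B<0$, which the inequalities also allow, $\Lambda_3<\Lambda_1<\Lambda_2<0$ and the two ranges coincide.

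Finally, we evaluate the resonant terms in a model,
$$\partial_tu=\lambda u-(1+\Delta)^2u+\chi u^2-u\,\mathcal K(u^2).\tag{9}$$
Here $\mathcal K$ multiplies each Fourier mode of wavenumber $k$ by a bounded positive factor $\kappa(k)$, and $\kappa\equiv1$ gives the Swift–Hohenberg equation. We scale the lattice so that $|K_j|=1$, and assume that it has only twelve points on the unit circle, as is the case when $N$ is prime. The center manifold equations have the form (1), with $\epsilon=2\chi$.

**Theorem 3.** *(a) For small $\chi$, $\Gamma$ has the sign $(-1)^{\alpha-1}$. If $\kappa(2)$ is large compared with $\kappa(0)$ and the values $\kappa(|K_j\pm K_k|)$, $j\ne k$, then Theorem 2 applies. It selects super triangles for even $\alpha$ and super hexagons for odd $\alpha$.*

*(b) If $\kappa\equiv1$, $(\alpha,\beta)=(3,2)$ and $\chi\ne0$ is small, then exactly ten branches of steady states bifurcate from $u=0$, of which two are hexa-rolls.*

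For (a), set $\lambda=\chi=0$ and let $p$ be $M_1/\bar z_1$ or $\bar M_2/\bar z_1$. No nonlinear nonresonant monomial of the normal form divides $p$, since each contains some $|z_j|^2$, or a product $z_kz_l$ or $\bar z_k\bar z_l$ from one triad. It follows that no divisor $n$ of $p$ with degree between $2$ and $2\alpha-2$ has a critical wave vector $k_n$. It also follows that the time derivative contributes nothing to the coefficient $u_n$ of $n$ in the center manifold expansion. Thus $u_n=1$ in degree one, and in the intermediate degrees
$$(1-|k_n|^2)^2u_n=-\sum_{n'n''n'''=n}\kappa(|k_{n''}+k_{n'''}|)\,u_{n'}u_{n''}u_{n'''} .$$
For $n=p$ the right side equals $c_1$ or $c_2$. By induction, $u_n$ vanishes in even degree and is nonzero with sign $(-1)^i$ in degree $2i+1$. So $c_1$, $c_2$ and $\Gamma$ have the sign $(-1)^{\alpha-1}$, and this persists for small $\chi$. Moreover
$$a_{jj}=-2\kappa(0)-\kappa(2),\qquad a_{jk}=-2\bigl[\kappa(0)+\kappa(|K_j+K_k|)+\kappa(|K_j-K_k|)\bigr]\quad(j\ne k),$$
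so $a$ is negative definite when $\kappa(2)$ dominates.

For (b), Lyapunov–Schmidt reduction identifies the steady states with the critical points of an analytic potential $V(z,\lambda)$, whose gradient has the form (1). For small $\chi$ we have $a_1\approx-3$ and $b_j\approx-3$. By the same recursion, the coefficient $C$ of each $M_k$ in $V$ is nonzero at $\chi=0$. The proof of Theorem 1 therefore applies to $\nabla V$, except that we must count the hexa-rolls directly.

Eliminate $z_5,z_6$ as before, now with $c=0$. Solving the stationarity conditions by iteration expresses the critical value as a sum over trees. The vertices are monomials of $V$ other than $\frac12\epsilon q_2$ and $\frac12\epsilon\bar q_2$, and their factors $z_5,z_6,\bar z_5,\bar z_6$ are legs. An edge joins $\bar z_5$ to $\bar z_6$ with the factor $-2/(\epsilon\bar z_4)$, or is the conjugate of this.

Put $z_4=re^{i\varphi}$, $x=r^2W$ and $\lambda=r^2L$. Define the *cost* of a vertex as twice the number of its factors from $x,\bar x,\lambda,\bar z_4$, plus the number of its unbarred legs, minus $2$. A tree has one more vertex than edges, so if it is proportional to $e^{7in\varphi}$, its order in $r$ is $7n+2$ plus the total cost.

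A nonresonant vertex in such a tree has an even number of legs and nonnegative cost, and cost zero requires four legs. A resonant vertex with $H$ factors from $x,\bar x$ has $H\geq3$ and costs at least $2H-2$. The numbers $H$ add up to at least $nD=8n$. So the order exceeds $21$ when $n\ge2$. When $n=1$, it is at least $23$, $21$, $21$ or $25$ for one, two, three, or more resonant vertices.

Order $21$ leaves no room for nonresonant vertices, since a four-legged one needs four resonant ends. It also excludes factors $\bar z_4$ and unbarred legs. As $W$ is of order $1/\chi$ by (5), the two-vertex trees contribute $O(\chi^{-9})$. In a three-vertex tree every vertex has $H=3$, so its $m$ is a unit. An end vertex has $y$-part $z_4^i\bar z_5$ or $z_4^i\bar z_6$, which forces it to be $M_1$. The middle vertex then contains $\bar z_5^2$ and must be $\bar M_2$. This tree contributes
$$\frac{4C^3}{\epsilon^2}\,\bar z_1^4z_2z_3^4\,\frac{z_4^5}{\bar z_4^2}=\frac{4C^3}{\epsilon^2}\,W_1^4W_2W_3^4\,r^{21}e^{7i\varphi},$$
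whose coefficient is of exact order $\chi^{-11}$. The total coefficient $d_*$ of $r^{21}e^{7i\varphi}$ is therefore nonzero for small $\chi$.

Eliminating the nondegenerate variables $W$ and $|z_4|$ leaves an even, $2\pi/7$-periodic function of $\varphi$. Up to a constant it equals $2r^{21}(d_*\cos7\varphi+O(r))$, so its only critical points satisfy $\sin7\varphi=0$. This completes the proof. On this lattice the arbitrary relative translation reported in [9] does not occur. The quasiperiodic hexa-rolls of [9] have no such resonances and are unaffected.

Our results concern solutions with the period of the lattice, and do not address stability to modulations on larger scales. Theorem 2 is restricted to $\lambda=O(\epsilon^2)$. We have verified the locking of hexa-rolls in a specific equation only for the experimental lattice. Lattices with more than twelve critical wave vectors, such as those with $N=49$ or $91$, have several competing resonances, and their primary branches remain to be classified.

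---

[1] M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. **65**, 851 (1993).

[2] A. Kudrolli, B. Pier and J. P. Gollub, Physica D **123**, 99 (1998).

[3] M. Silber and M. R. E. Proctor, Phys. Rev. Lett. **81**, 2450 (1998).

[4] B. Dionne and M. Golubitsky, ZAMP **43**, 36 (1992).

[5] B. Dionne, M. Silber and A. C. Skeldon, Nonlinearity **10**, 321 (1997).

[6] A. C. Skeldon and M. Silber, Physica D **122**, 117 (1998).

[7] S. L. Judd and M. Silber, Physica D **136**, 45 (2000).

[8] M. Silber, C. M. Topaz and A. C. Skeldon, Physica D **143**, 205 (2000).

[9] G. Iooss and A. M. Rucklidge, SIAM J. Appl. Dyn. Syst. **21**, 1119 (2022); arXiv:2010.09274.

[10] N. Fenichel, Indiana Univ. Math. J. **21**, 193 (1971); J. Differential Equations **31**, 53 (1979); M. W. Hirsch, C. C. Pugh and M. Shub, *Invariant Manifolds*, Lecture Notes in Math. **583** (1977).

[11] C. Conley, *Isolated Invariant Sets and the Morse Index*, CBMS **38** (1978); M. Benaïm, in *Séminaire de Probabilités XXXIII*, Lecture Notes in Math. **1709**, 1 (1999), Proposition 6.4.
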